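# Vacuum Polarization Contributions to the QED Initial State Corrections to $e^+e^-\to\gamma^*/Z^*$ at $O(\alpha^3L^0)$ and to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyond $O(\alpha^2)$, the initial state radiator for $e^+e^-\to\gamma^*/Z^*$ is known for the three highest powers of $L=\ln(s/m_e^2)$. We calculate its gauge invariant part in which one dressed photon couples to the annihilating fermions. The result holds for $s\gg m_e^2$, is exact in $z=s'/s$, and contains every order in $\alpha$ and every power of $L$, including $L^0$. It is an explicit functional of the spacelike effective charge. At $O(\alpha^3)$ we obtain in closed form the terms with two fermion loops and the terms with the two-loop vacuum polarization. The terms $\alpha^kN_F^{k-1}$ are harmonic polylogarithms for all $k$. We also derive the corresponding terms of the massive operator matrix elements $\Gamma_{ee}$ and $\Gamma_{\gamma e}$ at three loops and beyond. The other parts of the $O(\alpha^3)$ constant are not calculated.

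## 1 Introduction

Measurements of the $Z$ line shape at future $e^+e^-$ colliders require the QED initial state corrections beyond second order. The $O(\alpha^2)$ radiator was obtained in Refs. [2–4]. Ablinger, Blümlein, De Freitas and Schönwald [1] used massive operator matrix elements (OMEs) to add the terms $\alpha^kL^k$, $\alpha^kL^{k-1}$ and $\alpha^kL^{k-2}$ for $k\le5$, and two terms at sixth order. They identified the non-logarithmic $O(\alpha^3)$ term as the leading missing contribution.

Since then, the next-to-leading logarithms have been re-examined [5]. The two-loop OMEs have been confirmed and extended to several flavors [6], and the electron distributions have been constructed at NNLO [7]. These works, like the review [8], stop before the terms $\alpha^kL^{k-3}$, which need three-loop OMEs. Pair corrections at third order have been studied in logarithmic approximations [9]. To our knowledge, no part of the $O(\alpha^3L^0)$ term has been published with its full $z$ dependence.

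Here we remove the restriction to three logarithms for one gauge invariant class of diagrams, at all orders. This class contains the highest power of the number of fermion loops in each order.

The method combines known ideas. The dispersive treatment of pair emission is due to Kniehl, Krawczyk, Kühn and Stuart [10]. Beneke and Braun [11] related bubble chains to a massive gauge boson and applied this to the massless Drell–Yan process. Cacciari and Gardi [12] treated an on-shell heavy quark with chains of massless loops. In the present problem the mass must be kept both in the beam and in the loops, since both affect the constant terms.

Section 2 states and derives the all-order radiator. Section 3 treats the OMEs, and Section 4 gives the explicit radiators in $z$ space. In Section 5 we compare with known results, and we conclude in Section 6. The integrals are evaluated in two appendices.

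## 2 The Initial State Corrections with One Dressed Photon

Let $m=m_e$, $\bar z=1-z$ and $a=\alpha/(4\pi)$, with $\alpha$ in the on-shell scheme. We write

$$
\frac{d\sigma}{ds'}=\frac{\sigma^{(0)}(s')}{s}R(z),\qquad R(z)=\delta(1-z)+\sum_{k\ge1}a^k\sum_{l=0}^kc_{k,l}(z)L^l .\tag{1}
$$

Closed loops of mass $m$ are counted by $N_F$, with $N_F=1$ for electrons. The $\overline{\rm MS}$ coupling $a_0$ at $\mu=m$, used in [1], obeys $a=a_0-15N_Fa_0^3+\dots$

We consider the diagrams in which the $\gamma^*/Z^*$ couples to the open fermion lines. Those in which it couples to a closed loop (process B of [15] and its interferences) are separately gauge invariant and are left aside.

Let $R_1$ be the sum of all cut diagrams with exactly two photon vertices on the open lines. These two vertices are joined by the full photon propagator. $R_1$ is the coefficient of the squared beam charge and is therefore gauge invariant. For $s\gg m^2$ it is the same for vector and axial-vector couplings.

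At order $a^k$ there are $2k$ photon vertices, and each closed loop takes at least two. Hence all terms $a^kN_F^{k-1}$ belong to $R_1$.

Write the full propagator as $A(Q^2)/Q^2$, where $A$ is the effective charge and $A(0)=a$. Let $\bar A$ denote $A$ at large $Q^2$ with power corrections dropped. At each order $\bar A$ is a polynomial in $\ln Q^2$. We define $\partial=d/d\ln Q^2$ and

$$
p=\frac{1+z^2}{\bar z},\qquad q=\frac{1-4z+z^2}{\bar z},\qquad Q_m^2=\frac{m^2\bar z^2}{z},\qquad Q_s^2=\frac{s\bar z^2}{z}.
$$

**Main result.** To every order in $a$, and up to terms vanishing as a power of $m^2/s$,

$$
R_1(z)=[\mathcal R(z)]_++4\,t(\partial)\bar A(s)\,\delta(1-z),\tag{2}
$$

$$
\mathcal R(z)=4\left\{p\int_{Q_m^2}^{Q_s^2}\frac{dQ^2}{Q^2}A(Q^2)+q\,A(Q_m^2)+h(z,\partial)\bar A(Q_s^2)\right\}.\tag{3}
$$

Power corrections are dropped at the upper limit of the integral, and the plus prescription acts on the whole function. With $w=1-1/z$,

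$$
h(z,u)=\frac1u\left[\frac{\Gamma(1+u)}{\Gamma(1-u)\Gamma(1+2u)}S(z,u)-p\right],\tag{4}
$$

$$
\begin{aligned}
S(z,u)={}&\Big(\frac1{\bar z}-2\Big){}_2F_1(u,u;1+2u;w)+\frac{\bar z}{1+2u}\,{}_2F_1(u,u;2+2u;w)\\
&+\frac1{\bar z}\,{}_3F_2(u,u,u;1+u,1+2u;w),
\end{aligned}\tag{5}
$$

$$
t(u)=\frac{\sin\pi u}{\pi}\left[\frac{\psi'(u)}u-\frac{3+2u}{u^2(1+u)(2+u)}\right]-\frac{2\pi\cot\pi u}{u(1+u)(2+u)}.\tag{6}
$$

Both $h$ and $t$ are regular at $u=0$ and act through their Taylor series. At any fixed order only finitely many terms contribute.

We derive (2) and (3) in four steps. As in [1], we use collinear factorization for massive fermions, cf. [4, 6].

**Dispersion relation.** Order by order,

$$
\frac{A(Q^2)}{Q^2}=\frac a{Q^2}+\int_0^\infty\frac{d\lambda^2}{\lambda^2}\frac{\rho(\lambda^2)}{Q^2+\lambda^2}.\tag{7}
$$

The longitudinal part of the propagator drops out by current conservation. Let $4aK(z;\lambda,m)$ be the one-loop radiator, real plus virtual, for a photon of mass $\lambda$. Then

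$$
\frac{R_1}4=aK(z;0,m)+\int_0^\infty\frac{d\lambda^2}{\lambda^2}\rho(\lambda^2)K(z;\lambda,m).\tag{8}
$$

The first term is known [16]: $K(z;0,m)=(L-1)[p]_++(2\zeta_2-\tfrac12)\delta(1-z)$. Equation (7) also gives

$$
\begin{aligned}
\int\frac{d\lambda^2}{\lambda^2}\rho\,\frac{Q^2}{Q^2+\lambda^2}&=A(Q^2)-a,\\
\int\frac{d\lambda^2}{\lambda^2}\rho\,\ln\Big(1+\frac{Q^2}{\lambda^2}\Big)&=\int_0^{Q^2}\frac{dQ'^2}{Q'^2}\,[A(Q'^2)-a].
\end{aligned}\tag{9}
$$

**Dependence on the beam mass.** In $d=4-2\epsilon$ dimensions, the one-loop OME with a massive photon is, for $z<1$,

$$
\begin{aligned}
\Gamma(z;\lambda,m)&=2a\,e^{\gamma_E\epsilon}\mu^{2\epsilon}\int\frac{d^{2-2\epsilon}k_T}{\pi^{1-\epsilon}}\,\frac{(p-\epsilon\bar z)k_T^2+(1-\epsilon)\bar z^3m^2+2z^2\lambda^2/\bar z}{(k_T^2+z\lambda^2+\bar z^2m^2)^2}\\
&=2a\,e^{\gamma_E\epsilon}\Gamma(\epsilon)\left[\frac{\mu^2}{z(\lambda^2+Q_m^2)}\right]^\epsilon\left[P+\frac{\epsilon(q-\epsilon\bar z)Q_m^2}{\lambda^2+Q_m^2}\right],
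\end{aligned}\tag{10}
$$

where $P=p-2\epsilon\bar z+\epsilon^2\bar z$. The first two terms in the numerator come from transverse photons and the third from longitudinal ones. Fermion number conservation fixes the virtual term and turns (10) into a plus distribution.

For $\lambda,m\ll\sqrt s$, the Wilson coefficient depends on neither mass. Each beam therefore contributes the difference of (10) between $m\neq0$ and $m=0$:

$$
K(z;\lambda,m)-K(z;\lambda,0)=\left[-p\ln\Big(1+\frac{Q_m^2}{\lambda^2}\Big)+\frac{q\,Q_m^2}{Q_m^2+\lambda^2}\right]_+ .\tag{11}
$$

For $\lambda\gg m$ both sides are power suppressed, so (11) can be used for all $\lambda$. Its integral with $\rho$ follows from (9).

**The massless beam.** For $z<1$, $K(z;\lambda,0)=k(z,\lambda^2/s)$, with $k$ given in (31). Write

$$
k=p\ln\Big(1+\frac{Q_s^2}{\lambda^2}\Big)-\frac{2\bar zQ_s^2}{Q_s^2+\lambda^2}+k_{\rm rem}.
$$

The first two terms are integrated by (9). The remainder vanishes as a power both for $\lambda^2/s\to0$ and for $\lambda^2/s\to\infty$. It therefore probes only the asymptotic form of $\rho$.

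To evaluate it, note that $\bar A=(Q^2)^u$ with $0<u<1$ corresponds to $\rho=\lambda^{2u}\sin(\pi u)/\pi$. Appendix A shows that

$$
\frac{\sin\pi u}{\pi}\int_0^\infty d\xi\,\xi^{u-1}k(z,\xi)=\Big(\frac{\bar z^2}z\Big)^u\Big[\frac pu+h(z,u)\Big].\tag{12}
$$

Thus $k_{\rm rem}$ contributes $(Q_s^2)^u[h(z,u)+2\bar z]$, which is analytic at $u=0$. Powers of $\ln Q^2$ are derivatives with respect to $u$ at $u=0$. For the actual $\bar A$ the contribution is therefore $[h(z,\partial)+2\bar z]\bar A(Q_s^2)$.

We add all terms in (8) and use $(L-1)p=p\ln(Q_s^2/Q_m^2)+q-2\bar z$. The subtractions of $a$ in (9) then cancel, and we obtain (3).

**The first moment.** The Mellin moments of $R_1$ equal its first moment plus $\int_0^1dz\,(z^{N-1}-1)R_1$. The factor $z^{N-1}-1$ suppresses the region $\bar z\lesssim m/\sqrt s$, where (3) does not apply. It remains to find the first moment, to which (11) does not contribute.

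Let $T(\xi)=\int_0^1dz\,K(z;\lambda,0)$ with $\xi=\lambda^2/s$. Appendix A gives

$$
\frac{\sin\pi u}\pi\int_0^\infty d\xi\,\xi^{u-1}T(\xi)=t(u),\qquad T(0)=t(0)=2\zeta_2-\tfrac12 .\tag{13}
$$

We subtract $T(0)/(1+\xi)$ from $T$ and repeat the argument of the previous step. The first moment is then $4t(\partial)\bar A(s)$, which proves (2).

The derivation used only (7) and the logarithmic behavior of $A$ at large $Q^2$. It therefore also holds with further fermions of arbitrary masses $M\ll\sqrt s$ in the loops. If $M$ is not small compared with $\sqrt s\,\bar z$, one keeps (8) with (11) and (31) unexpanded.

## 3 The Operator Matrix Elements

We now calculate the terms $a^kN_F^{k-1}$ of the $\overline{\rm MS}$ OMEs at $\mu=m$. At this order in $N_F$ one has $a_0=a$. We parametrize the virtuality by $0<y<1$,

$$
Q^2=m^2\frac{(1-y)^2}y,\qquad r=\frac{m^2}{Q^2},\qquad\beta=\frac{1+y}{1-y},\qquad\eta=-\ln y .
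$$

For $Q^2=Q_m^2$ this gives $y=z$, which is why no square roots appear in the results. With $b=\frac43N_Fa$, the chain of one-loop bubbles is

$$
A=\frac a{1-bf},\qquad f=-\frac53+4r+(1-2r)\beta\eta .\tag{14}
$$

At large $Q^2$, $f\to\mathcal L=\ln(Q^2/m^2)-\frac53$. For $n\ge1$ define

$$
\varphi_n=\int_0^{Q^2}\frac{dQ'^2}{Q'^2}f^n\;\longrightarrow\;\frac{\mathcal L^{n+1}}{n+1}+C_n,\qquad\psi_n=Q^2\int_{Q^2}^\infty\frac{dQ'^2}{Q'^4}f^n,
$$

and set $\varphi_0=\ln(Q^2/m^2)$, $C_0=\frac53$, $\psi_0=1$. Up to three loops we need (see Appendix B)

$$
\begin{aligned}
\varphi_1={}&\frac{\eta^2}2+\frac{4r-5}3\beta\eta+\frac{28}9-\frac83r,\\
\varphi_2={}&W+\Big(-\frac53+6r^2-\frac{16}3r^3\Big)\eta^2+\frac{25-62r+48r^2}9\beta\eta-\frac{203}{54}+\frac{58}9r-\frac{16}3r^2,\\
\psi_1={}&\frac{(1+3r-4r^2)\beta\eta+\ln r}{5r}-\frac{16}{15}+\frac85r,\\
\psi_2={}&(1-4r^2+4r^3)\eta^2-\frac{4-14r+12r^2}3\beta\eta+\frac{13}9-\frac{13}3r+4r^2 .
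\end{aligned}\tag{15}
$$

Here

$$
W=\frac{\eta^3}3+4\zeta_3-2\eta^2{\rm Li}_1(y)-4\eta\,{\rm Li}_2(y)-4{\rm Li}_3(y),\qquad C_1=\frac{31}{18},\qquad C_2=4\zeta_3-\frac{359}{162}.
$$

Let $A_d$ be the effective charge in $d$ dimensions. In (10) we insert

$$
\Gamma(\epsilon)\Gamma(1-\epsilon)(\lambda^2+Q_m^2)^{-\epsilon}=\int_{Q_m^2}^\infty dQ^2\,\frac{(Q^2-Q_m^2)^{-\epsilon}}{Q^2+\lambda^2}
$$

and apply (7). With $E=e^{\gamma_E\epsilon}y^{-\epsilon}/\Gamma(1-\epsilon)$ and $y=z$, the OME before operator renormalization is

$$
\hat\Gamma_{ee}=2EP\int_{Q_m^2}^\infty\frac{dQ^2}{Q^2}\Big(\frac{m^2}{Q^2-Q_m^2}\Big)^\epsilon A_d+2qA(Q_m^2)+O(\epsilon).\tag{16}
$$

For a photon with momentum fraction $x$ we take the integrand of (10) at $\lambda=0$ and $z=y=1-x$. The photon virtuality is $Q^2=(k_T^2+x^2m^2)/(1-x)$. The operator sits between two dressed propagators, which replaces $a$ by $A_d^2/a$, as in [14]. With $p_\gamma=[1+(1-x)^2]/x$,

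$$
\hat\Gamma_{\gamma e}=2E\int_{Q_m^2}^\infty\frac{dQ^2}{Q^2}\Big(\frac{m^2}{Q^2-Q_m^2}\Big)^\epsilon\left[p_\gamma-\epsilon x-\frac{2(1-x)}x\frac{Q_m^2}{Q^2}\right]\frac{A_d^2}a .\tag{17}
$$

The factor $1/a$ includes the diagonal renormalization of the photon operator. At leading order in $N_F$ the remaining counterterms only remove the poles in $\epsilon$, since products of a counterterm and a loop correction have fewer powers of $N_F$.

Split the integrals at $Q_0^2\gg Q_m^2,m^2$. Below $Q_0^2$ we may set $\epsilon=0$. Above it the loops are massless,

$$
\frac a{A_d}=1-\frac b\epsilon+\frac{bB}\epsilon v,\qquad v=\Big(\frac{m^2}{Q^2}\Big)^\epsilon,\qquad B=\frac{6e^{\gamma_E\epsilon}\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)}{\Gamma(4-2\epsilon)}.
$$

Integration over $v$ gives

$$
\begin{aligned}
\int_{Q_0^2}^\infty\frac{dQ^2}{Q^2}vA_d&=\frac a{bB}\left[-\ln\Big(1-\frac b\epsilon\Big)+\ln\frac a{A_d(Q_0^2)}\right],\\
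\int_{Q_0^2}^\infty\frac{dQ^2}{Q^2}v\frac{A_d^2}a&=\frac a{bB}\left[\frac1{1-b/\epsilon}-\frac{A_d(Q_0^2)}a\right].
\end{aligned}
$$

The second terms are finite and cancel the dependence on $Q_0$. The first terms are expanded in $b$, and their $\epsilon^0$ parts are read off as in [13]. They involve the Taylor coefficients $F_k^e$ and $F_k^\gamma$ in $\epsilon$ of

$$
F^e=y^{-\epsilon}P\,\mathcal N,\qquad F^\gamma=y^{-\epsilon}(p_\gamma-\epsilon x)\,\mathcal N,\qquad\mathcal N=\frac{\Gamma(4-2\epsilon)}{6\Gamma(1+\epsilon)\Gamma(1-\epsilon)\Gamma^2(2-\epsilon)}.
$$

The result is $\Gamma_{ee}=\delta(1-z)+a\sum_{k\ge1}b^{k-1}[\gamma^e_k]_+$ and $\Gamma_{\gamma e}=a\sum_{k\ge1}b^{k-1}\gamma_k^\gamma$, with

$$
\gamma_k^e=2\left\{p\,(C_{k-1}-\varphi_{k-1})+qf^{k-1}+\frac{F_k^e}k\right\}_{y=z},\tag{18}
$$

$$
\gamma_k^\gamma=2\left\{k\,p_\gamma(C_{k-1}-\varphi_{k-1})-2k\,\frac{1-x}x\,\psi_{k-1}+F_k^\gamma\right\}_{y=1-x}.\tag{19}
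$$

The $N_F^2$ terms of the three-loop OMEs are $\frac{16}9N_F^2[\gamma_3^e]_+$ and $\frac{16}9N_F^2\gamma_3^\gamma$. From $\mathcal N=1-\frac53\epsilon-\frac13\epsilon^2+(2\zeta_3-\frac13)\epsilon^3+\dots$ we obtain

$$
\begin{gathered}
F_3^e=p\,n_3-\bar z\Big(\eta^2-\frac{13}3\eta+1\Big),\qquad F_3^\gamma=p_\gamma n_3-x\Big(\frac{\eta^2}2-\frac53\eta-\frac13\Big),\\
n_3=\frac{\eta^3}6-\frac56\eta^2-\frac\eta3+2\zeta_3-\frac13 .
\end{gathered}\tag{20}
$$

## 4 The Radiators in $z$ Space

In this section $y=z$ and

$$
\ell=L+\ln\frac{\bar z^2}z,\qquad\mathcal L=\ell-\frac53,\qquad\hat L=L-\frac53 .
$$

Write $h=\sum_jh_ju^j$ and $t=\sum_jt_ju^j$. The first coefficients are

$$
\begin{aligned}
h_0&=-2\bar z,\qquad h_1=\frac{z^2}{\bar z}{\rm Li}_2(w)-\ln z+3\bar z-2\zeta_2\,p,\\
h_2&=\frac{1-2z^2}{\bar z}{\rm Li}_3(w)+2z\,{\rm Li}_2(w)+2\ln z+4(\zeta_2-1)\bar z+2\zeta_3\,p,\\
t_0&=2\zeta_2-\frac12,\qquad t_1=\frac34-\frac32\zeta_2-2\zeta_3,\qquad t_2=-\frac78+\frac94\zeta_2+\frac{13}4\zeta_4 .
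\end{aligned}\tag{21}
$$

**All orders.** Inserting (14) into (2), the coefficient of $a^kN_F^{k-1}$ is, with $n=k-1$,

$$
\begin{aligned}
4\Big(\frac43\Big)^n\Bigg\{&\Bigg[p\Big(\frac{\mathcal L^{n+1}}{n+1}+C_n-\varphi_n\Big)+qf^n+\sum_{j=0}^n\frac{n!}{(n-j)!}h_j\mathcal L^{n-j}\Bigg]_+\\
&+\delta(1-z)\sum_{j=0}^n\frac{n!}{(n-j)!}t_j\hat L^{n-j}\Bigg\}.
\end{aligned}\tag{22}
$$

This gives the $N_F^{k-1}$ term of $c_{k,l}$ for all $0\le l\le k$.

Expression (22) consists of harmonic polylogarithms [18] with the letters $0$ and $1$, multiplied by rational functions. To see this, note that $d\ln Q^2=\beta\,d\eta$, $r=(\beta^2-1)/4$ and $\beta=1+2{\rm Li}_0(z)$. Hence $\beta f^n$ is a finite combination of $\eta^j$ and $\eta^j{\rm Li}_{-i}(z)$, with $i\ge0$ and $j\le n$. Since $d\,{\rm Li}_i/d\eta=-{\rm Li}_{i-1}$, integration by parts expresses $\varphi_n$ by classical polylogarithms. The expansion of (5) in $u$ gives nested sums, which are harmonic polylogarithms of $w$ with the letters $0$ and $1$ [18]. The map $w=1-1/z$ preserves this alphabet.

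**Third order.** At $O(a^3)$ the effective charge is $\frac{16}9N_F^2f^2+4N_Fg$, where $g$ is the two-loop vacuum polarization. Accordingly,

$$
R_1\big|_{a^3}=N_F^2\,R^{\rm (a)}+N_F\,R^{\rm (b)} .
$$

The first term is

$$
\boxed{\begin{aligned}
R^{\rm (a)}=\frac{64}9\Bigg\{&\Big[p\Big(\frac{\mathcal L^3}3+4\zeta_3-\frac{359}{162}-\varphi_2\Big)+qf^2-2\bar z\mathcal L^2+2h_1\mathcal L+2h_2\Big]_+\\
&+\big(t_0\hat L^2+2t_1\hat L+2t_2\big)\,\delta(1-z)\Bigg\}.
\end{aligned}}\tag{23}
$$

For the second we use the known function [19], which in our variables reads

$$
g=-\frac56+\frac{26}3r+(1-6r)\beta\eta+\frac23r(4+r)\eta^2+\frac23(1-2r)\big[(1+2r)I-\beta I'\big].\tag{24}
$$

Here a prime denotes $d/d\eta$, and

$$
I=6\zeta_3+12M_3+8\eta M_2+2\eta^2M_1,\qquad M_n={\rm Li}_n(y)+2{\rm Li}_n(-y).
$$

At large $Q^2$, $g\to\ln(Q^2/m^2)+c$ with $c=4\zeta_3-\frac56$. Its primitive $\chi=\int_0^{Q^2}g\,dQ'^2/Q'^2$ is

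$$
\begin{aligned}
\chi={}&\frac23\Big[Y+(2r^2-1)I-\Big(r-\frac32\Big)\beta I'\Big]+\frac76U\\
&+\Big(\frac12-r^2\Big)\eta^2+\frac{22r-5}6\beta\eta-5r-\frac{37}{12},
\end{aligned}\tag{25}
$$

where

$$
U=7\zeta_3-2\eta^2N_1-4\eta N_2-4N_3,\qquad N_n={\rm Li}_n(y)-{\rm Li}_n(-y),
$$

$$
Y=\int_y^1dy'\Big(\frac1{y'}+\frac2{1-y'}\Big)I(y').
$$

$Y$ is a combination of harmonic polylogarithms of weight four. At large $Q^2$, $\chi\to\frac12\eta^2+c\eta+\kappa$, with

$$
\begin{gathered}
\kappa=\frac43B_4-8\zeta_4+\frac{25}6\zeta_3-\frac{37}{12},\\
B_4=16\,{\rm Li}_4(\tfrac12)+\frac23\ln^42-4\zeta_2\ln^22-\frac{13}2\zeta_4 .
\end{gathered}\tag{26}
$$

Equation (2) then gives

$$
\boxed{\begin{aligned}
R^{\rm (b)}=16\Bigg\{&\Big[p\Big(\frac{\ell^2}2+c\ell+\kappa-\chi\Big)+qg-2\bar z(\ell+c)+h_1\Big]_+\\
&+\big[t_0(L+c)+t_1\big]\,\delta(1-z)\Bigg\}.
\end{aligned}}\tag{27}
$$

At $L=0$, Eqs. (23) and (27) are the contributions to the constant $c_{3,0}$. The high powers of $r=z/\bar z^2$ in the individual terms cancel for $z\to1$, because $f$, $g$, $\varphi_n$ and $\chi$ all vanish there.

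**The fourth logarithmic series.** The OMEs of Section 3 also enter outside $R_1$. In $c_{k,k-3}$ a three-loop OME is multiplied only by leading order evolution, with $k-3$ steps.

Evolution into the electron in $j\ge1$ steps carries at most $N_F^{j-1}$. Into $\Gamma_{ee}\otimes\Gamma_{ee}$ it enters at this power as $4[p]_+\,a\,b^{j-1}L^j/j$. For an initial photon this power occurs only for $j=1$, with kernel $2(z^2+\bar z^2)$, because $a(\mu)\Gamma_{\gamma e}(\mu)$ is invariant under the diagonal evolution at leading $N_F$. The OMEs of the other fermions carry at most one power of $N_F$ per flavor and need two steps to reach the electron.

For $k\ge4$ the three-loop OMEs therefore contribute to $c_{k,k-3}$ the term

$$
\Big(\frac43N_F\Big)^{k-2}\left\{\frac8{k-3}\,[p]_+\otimes[\gamma_3^e]_++4\,\delta_{k4}\,(z^2+\bar z^2)\otimes\gamma_3^\gamma\right\}+O(N_F^{k-3}).\tag{28}
$$

Thus no unknown massive quantity remains in the two highest powers of $N_F$ of this series. The rest of the $N_F^{k-2}$ term consists of OMEs up to two loops and massless quantities. We do not assemble it here.

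## 5 Comparison with Known Results

All comparisons below are analytic.

**Second order.** The contribution of (11) at $O(a^2)$ is $\frac{16}3(qf-p\varphi_1)$ for $z<1$. It agrees term by term with the function $\delta_{\rm II}$ in Eq. (8) of the first paper in [4], which was obtained by direct phase space integration. Its integral is

$$
\frac1{16}\int_0^1dz\,\delta_{\rm II}=-\frac{1241}{648}+\frac{14}9\zeta_2-\frac23\zeta_3 .
$$

By (11), this must be minus twice the difference between the constant terms of the two-loop form factors with an electron loop and with a heavy lepton loop. In units of $(\alpha/\pi)^2$ these constants are $\frac{383}{108}-\frac{11}6\zeta_2$ and $\frac{3355}{1296}-\frac{19}{18}\zeta_2-\frac13\zeta_3$ [20, 10], and the relation holds.

**The OMEs.** For $k=1$, Eqs. (18) and (19) give the known one-loop OMEs. The simple poles of (16) give the large-$N_F$ splitting function $2a[F^e]_+$ at $\epsilon=b$ [17].

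For $k=2$, Eq. (19) reproduces the terms $(1536-3072x)/(135x^3)$ and $2(256-640x)\ln(1-x)/(45x^4)$ of the photon OME in [1]. It also reproduces the small-$x$ limit $448/(27x)$ given there.

**The soft limit at third order.** With $\mathcal D_j=[\ln^j\bar z/\bar z]_+$, the plus distributions of (23) at $L=0$ are

$$
\frac{1024}{27}\mathcal D_3-\frac{2560}{27}\mathcal D_2+\Big(\frac{6400}{81}-\frac{1024}9\zeta_2\Big)\mathcal D_1+\Big(-\frac{12992}{243}+\frac{2560}{27}\zeta_2+\frac{1024}9\zeta_3\Big)\mathcal D_0 .\tag{29}
$$

The OME $\frac{16}9\gamma_3^e$ contains $\big(\frac{896}{27}\zeta_3-\frac{12064}{729}\big)\mathcal D_0$. This agrees with the $T_F^2$ term of the heavy flavor OME [22], as it must, because the beam mass drops out for $z\to1$. Subtracting twice this term from (29) leaves the $C_Fn_f^2$ terms of the massless Drell–Yan process [21], with $C_F=1$ and $n_f=2N_F$.

**The coefficients of Ref. [1].** Let $\mathcal S$ be the part of (3) proportional to the $\mathcal D_j$, for $N_F=1$. Through third order, soft emission exponentiates [23], so the $\mathcal D_j$ terms of the full radiator follow from $(1+a\delta_1+a^2\delta_2)\exp_\otimes\mathcal S$. The $\delta(1-z)$ terms of [2] fix $\delta_1=6L+8\zeta_2-8$ and

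$$
\delta_2=22L^2+\Big(24\zeta_2+48\zeta_3-\frac{203}3\Big)L+\frac{12724}{81}-\frac{26}9\zeta_2-96\zeta_2\ln2-\frac{152}3\zeta_3-\frac{96}5\zeta_2^2 .
$$

After converting to $a_0$, the coefficient of $a_0^3\,\mathcal D_0$ has the logarithmic terms

$$
\begin{aligned}
&\Big(\frac{5744}{27}-256\zeta_2\Big)L^3+\Big(-\frac{23608}{27}+832\zeta_2+384\zeta_3\Big)L^2\\
&+\Big(\frac{164608}{81}-\frac{7696}9\zeta_2-768\zeta_2\ln2-\frac{768}5\zeta_2^2-320\zeta_3\Big)L .
\end{aligned}\tag{30}
$$

These agree with $c^+_{3,3}$, $c^+_{3,2}$ and $c^+_{3,1}$ of [1]. This comparison tests both (23) and (27).

## 6 Conclusions

Equations (2) and (3) give the initial state radiator at first order in the squared beam charge, exactly in $z$, to all orders in $\alpha$ and for all powers of $L$. For this class they remove the restriction to three logarithmic orders. They yield the contributions (23) and (27) to the $O(\alpha^3)$ constant, and the highest power of $N_F$ in every coefficient $c_{k,l}$. The OMEs (18) and (19) are process independent and provide the $N_F^2$ terms of the N$^3$LO initial conditions for the electron and photon distributions.

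The $O(\alpha^3)$ constant is still incomplete. The diagrams with four or six photon vertices on the open lines remain to be calculated, including the purely photonic and the singlet ones. The diagrams in which the gauge boson couples to a closed loop must also be added. We therefore do not revise the estimate in [1] of the theoretical error on $M_Z$ and $\Gamma_Z$.

## Appendix A: The Hard Integrals in $z$ and $N$ Space

The emission of a photon with $\lambda^2=\xi s$ from massless beams is described by [10]

$$
k(z,\xi)=\Big(\frac2\Sigma-2+\Sigma\Big)\ln\frac{1+V}{1-V}-2\Sigma V,\tag{31}
$$

where $\Sigma=\bar z-\xi$, $V=\sqrt{1-4X}$ and $X=z\xi/\Sigma^2$. It vanishes for $\sqrt\xi>1-\sqrt z$. For ${\rm Re}\,\sigma>0$,

$$
\int_0^{1/4}dX\,X^{\sigma-1}\left\{\ln\frac{1+V}{1-V},\;V\right\}=\frac{\Gamma^2(\sigma)}{\Gamma(2\sigma+1)}\left\{1,\;\frac\sigma{2\sigma+1}\right\}.
$$

We invert these transforms and put $\xi=\bar z\omega$, so that $X=z\omega/[\bar z(1-\omega)^2]$. The integrals over $0<\omega<1$ are Beta functions. For $0<{\rm Re}\,\sigma<u<1$, the transform $\hat k=\int d\xi\,\xi^{u-1}k$ becomes

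$$
\hat k=\bar z^u\int\frac{d\sigma}{2\pi i}\Big(\frac{\bar z}z\Big)^\sigma\frac{\Gamma^2(\sigma)\Gamma(u-\sigma)}{\Gamma(u+\sigma+1)}\left[\frac{u+\sigma}{\sigma\bar z}-2+\frac{\bar z}{u+\sigma+1}\right].\tag{32}
$$

For $z>\frac12$ we close the contour on the poles $\sigma=u+n$. This gives (12), with

$$
S=\sum_{n\ge0}\frac{(u)_n^2\,w^n}{n!\,(1+2u)_n}\left[\frac{2u+n}{(u+n)\bar z}-2+\frac{\bar z}{1+2u+n}\right],
$$

which is (5). The result extends to $0<z<1$ by analytic continuation.

For $n\ge1$ the coefficient of $w^n$ in front of the bracket is $(u^2/n^2)[1-2u/n+O(u^2)]$. The ratio of $\Gamma$ functions in (4) is $1-2\zeta_2u^2+2\zeta_3u^3+O(u^4)$. Partial fractioning in $n$ then gives $h_0$, $h_1$ and $h_2$ in (21).

The Mellin transform of (32) is

$$
\int_0^1dz\,z^{N-1}\hat k=\int\frac{d\sigma}{2\pi i}\,\Gamma^2(\sigma)\Gamma(u-\sigma)\Gamma(N-\sigma)\left[\frac1{\sigma\,\Gamma(N+u)}-\frac{2N+2u+1}{\Gamma(N+u+2)}\right].
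$$

Without the bracket, the integral equals $\Gamma^2(u)\Gamma^2(N)/\Gamma(N+u)$ by Barnes' first lemma. Let $J(N)$ be the same integral with an additional factor $1/\sigma$. Then

$$
J(N+1)=NJ(N)-\frac{\Gamma^2(u)\Gamma^2(N)}{\Gamma(N+u)},
$$

and $J(N)/\Gamma(N)\to0$ for $N\to\infty$. Hence

$$
\int_0^1dz\,z^{N-1}\hat k=\frac{\Gamma^2(u)\Gamma(N)}{\Gamma(N+u)}\left[\sum_{j=N}^\infty\frac{\Gamma(j)}{j\,\Gamma(j+u)}-\frac{(2N+2u+1)\Gamma(N)}{\Gamma(N+u+2)}\right].\tag{33}
$$

For $N=1$ the sum is $\psi'(u)/\Gamma(u)$, which gives the first term of (6). As a check, integrating (12) over $z$ with the explicit $h_0$, $h_1$, $h_2$ reproduces the expansion of (33) at $N=1$.

The virtual correction for $m=0$ is [24]

$$
\delta F=-2a\int dx_1dx_2dx_3\,\delta\Big(1-\sum_ix_i\Big)\left[\ln\Big(1+\frac{x_1x_2Q^2}{x_3\lambda^2}\Big)+\frac{(x_3+x_1x_2)Q^2}{x_3\lambda^2+x_1x_2Q^2}\right].
$$

With the weight $\rho=\lambda^{2u}\sin(\pi u)/\pi$, the bracket integrates to

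$$
\Big(\frac{x_1x_2Q^2}{x_3}\Big)^u\Big[\frac1u+1+\frac{x_3}{x_1x_2}\Big].
$$

The parameter integrals then replace $\delta F$ by

$$
-\frac{4a\,\pi\,(Q^2)^u}{\sin(\pi u)\,u(1+u)(2+u)} .
$$

Continuing to $Q^2=-s$ and taking $2\,{\rm Re}\,\delta F/(4a)$ gives the second term of (6). The poles at $u=0$ cancel between the two terms, which establishes (13).

## Appendix B: The Integrals of the Vacuum Polarization

The primitives (15) and (25) are verified by differentiation. One uses $\beta^2=1+4r$ and

$$
\begin{gathered}
\partial r=-r,\qquad\partial\eta=\frac1\beta,\qquad\partial(r^n\beta\eta)=r^n-\frac\eta\beta\big[nr^n+(4n+2)r^{n+1}\big],\\
\partial W=\eta^2,\qquad\partial U=\eta^2\Big(1-\frac1{\beta^2}\Big),\qquad\partial Y=I,\qquad I''=\frac{2r(4r-1)}{\beta^2}\eta^2 .
\end{gathered}
$$

The integration constants of $\varphi_n$ and $\chi$ are fixed by their vanishing at $\tau=1/r=0$. There $W$, $U$ and $Y$ vanish, and

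$$
\beta\eta=2+\frac\tau6-\frac{\tau^2}{60}+\dots,\qquad\eta^2=\tau-\frac{\tau^2}{12}+\frac{\tau^3}{90}+\dots,\qquad I=\tau-\frac{13}{72}\tau^2+\dots
$$

The functions $\psi_n$ obey $\partial(r\psi_n)=-rf^n$, with $r\psi_n\to0$ for $r\to0$. The constants $C_1$ and $C_2$ follow from (15) at $y\to0$.

For $\kappa$ we need the constant in $Y\to6\zeta_3\eta+Y_0$, which is

$$
Y_0=\int_0^\infty d\eta\,(I-6\zeta_3)+2\int_0^\infty\frac{I\,d\eta}{e^\eta-1}.
$$

The first integral equals $24M_4(1)=-18\zeta_4$. In the second we integrate by parts twice and insert $I''=2\eta^2\sum_{n\ge1}n[1+2(-1)^n]e^{-n\eta}$. The second term becomes

$$
8\sum_{n,j\ge1}\frac{n\,[1+2(-1)^n]}{j^2(n+j)^3}=8\big[\zeta(2,2)-\zeta(3,1)+2\zeta(\bar2,\bar2)-2\zeta(\bar3,\bar1)\big],
$$

where $\zeta(\bar i,\bar k)=\sum_{n>j\ge1}(-1)^{n+j}n^{-i}j^{-k}$. These sums are [25]

$$
\zeta(2,2)=\tfrac34\zeta_4,\quad\zeta(3,1)=\tfrac14\zeta_4,\quad\zeta(\bar2,\bar2)=-\tfrac3{16}\zeta_4,\quad\zeta(\bar3,\bar1)=-\tfrac18B_4-\tfrac5{16}\zeta_4 .
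$$

Hence $Y_0=2B_4-12\zeta_4$. From (25), $\kappa=\frac23(Y_0-6\zeta_3)+\frac{49}6\zeta_3-\frac{37}{12}$, which is (26).
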